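\documentclass[11pt,oneside,reqno]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\dham}{d_{\mathrm H}}
\newcommand{\astar}{a^*}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{\bf\large Approximating stationary distributions by one resampling step, with an application to exponential random graphs}
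\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a proof, a few lines long, of the Reinert--Ross bound on the Wasserstein distance between two vectors of Bernoulli variables. It consists of resampling one coordinate of an optimal coupling. The same step with a different cost gives their $n^{3/2}$ bound for exponential random graphs throughout the high temperature regime, with an explicit constant and without any estimate of mixing times.
\end{abstract}

\section{Introduction}

Two weakly dependent systems ought to be close in law when their one-coordinate conditional distributions are close. \citet{RR} established a bound of this kind for Bernoulli vectors by Stein's method; see also the independent work of \citet{BN}. Their argument solves the Stein equation of the Glauber dynamics, and controls the solution by coupling two copies of the chain for all time.

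We show that one update of one coordinate is enough, provided that it is applied to an optimal coupling. This proves their main result (their Theorem~2.1, which is Theorem~\ref{thm:key} below) with one hypothesis fewer and a slightly better bound. We begin with the version for contracting chains, their Theorem~1.1, and then turn to its principal application.

Let $[N]:=\{1,\dots,N\}$. For $x\in\{0,1\}^N$, let $x^{(s,1)}$ and $x^{(s,0)}$ be the results of setting the $s$th coordinate of $x$ to $1$ and to $0$. For $h:\{0,1\}^N\to\IR$ put
\[
\Delta_s h(x):=h(x^{(s,1)})-h(x^{(s,0)}),\qquad \norm{\Delta h}:=\max_{s}\norm{\Delta_s h},
\]
where $\norm{\cdot}$ is the supremum norm. Changing one coordinate at a time gives
\begin{equation}\label{eq:tel}
\abs{h(x)-h(y)}\le\sum_{s=1}^N\norm{\Delta_s h}\,\abs{x_s-y_s}.
\end{equation}
We write $\dham(x,y):=\sum_s\abs{x_s-y_s}$, and $\sigma(u):=e^u/(1+e^u)=\frac12(1+\tanh\frac u2)$ for the logistic function, which is increasing and $\frac14$-Lipschitz. For a random vector $X\in\{0,1\}^N$, let
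\[
q^X_r(x):=\IP(X_r=1\mid X_u=x_u\text{ for all }u\ne r).
\]
This does not depend on $x_r$; on null conditioning events any version may be used. A step of the Glauber dynamics from $x$ picks $r\in[N]$ uniformly and replaces $x_r$ by a Bernoulli variable with mean $q^X_r(x)$.

\begin{theorem}\label{thm:key1}
Let $\IP(X=x)\propto e^{L(x)}$, and let $Y\in\{0,1\}^N$ have independent coordinates with $\IP(Y_s=1)=\sigma(\IE\Delta_sL(Y))$. Suppose that, for some $\rho>0$ and all $x$ and $s$, single steps of the Glauber dynamics of $X$ from $x^{(s,1)}$ and from $x^{(s,0)}$ can be coupled with expected Hamming distance at most $1-\rho$. Then every $h:\{0,1\}^N\to\IR$ satisfies
\[
\abs{\IE h(X)-\IE h(Y)}\le\frac{\norm{\Delta h}}{4N\rho}\sum_{s=1}^N\IE\abs{\Delta_sL(Y)-\IE\Delta_sL(Y)}.
\]
\end{theorem}

\begin{remark}
\citet{RR} also assume that the dynamics are irreducible, both here and in Theorem~\ref{thm:key}. We never run the chain, and so have no use for this assumption.
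\end{remark}

\subsection{Exponential random graphs}

Identify a simple graph on $[n]$ with its vector $x\in\{0,1\}^N$ of edge indicators, where $N=\binom n2$. Let $t(H,x)$ count the injections of the vertex set of a graph $H$ into $[n]$ that carry every edge of $H$ to an edge of $x$.

\begin{definition}
Let $H_1,\dots,H_k$ be connected graphs, where $H_\ell$ has $v_\ell$ vertices and $e_\ell$ edges, and $H_1$ is an edge. The exponential random graph model (ERGM) with parameter $\beta\in\IR^k$ is the law $\IP(X=x)\propto e^{L(x)}$, where
\[
L(x)=\sum_{\ell=1}^k\beta_\ell\,\frac{t(H_\ell,x)}{n(n-1)\cdots(n-v_\ell+3)}
\]
and the denominator has $v_\ell-2$ factors.
\end{definition}

We take $k\ge2$ and $v_\ell\ge3$ for $\ell\ge2$. Nothing is lost, since smaller graphs only shift $\beta_1$ or add a constant to $L$, and $k=1$ is the \ER\ model. For $b\in[0,1]$, set
\[
\Phi(b):=\sum_{\ell=1}^k\beta_\ell e_\ell b^{e_\ell-1},\qquad \phi(b):=\sigma(2\Phi(b)).
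\]
Let $\beta_2,\dots,\beta_k>0$. The \emph{high temperature regime} of \citet{BBS} is the set of parameters for which $\phi$ has exactly one fixed point $\astar$ in $[0,1]$, and $\phi'(\astar)<1$. This is the sense in which we read the hypothesis of \citet[Theorem~1.13]{RR}, whose proof invokes the mixing theorem for that regime. For such parameters,
\begin{equation}\label{eq:theta}
\theta:=\sup_{b\in[0,1]\setminus\{\astar\}}\frac{\abs{\phi(b)-\astar}}{\abs{b-\astar}}<1.
\end{equation}
Indeed, $\phi$ is increasing with $\phi(0)>0$ and $\phi(1)<1$, so $b<\phi(b)\le\astar$ for $b<\astar$, and $\astar\le\phi(b)<b$ for $b>\astar$. The ratio is therefore below one at each $b$, and it extends continuously to the compact interval $[0,1]$ with value $\phi'(\astar)<1$ at $\astar$.

\begin{theorem}\label{thm:hightemp}
Let $X$ be an ERGM with $\beta_1\in\IR$ and $\beta_2,\dots,\beta_k>0$ in the high temperature regime, and let $Z$ be an \ER\ graph with parameter $\astar$. For $n\ge\max_\ell v_\ell$ and $h:\{0,1\}^N\to\IR$,
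\[
\abs{\IE h(X)-\IE h(Z)}\le\frac{2C}{\sqrt n}\sum_{r=1}^N\norm{\Delta_rh}\le C\norm{\Delta h}\,n^{3/2},
\]
where
\[
C:=\frac{\sqrt{2+\Phi'(1)}}{(1-\theta)^{3/2}}\sum_{\ell=2}^k\beta_\ell e_\ell\sqrt{v_\ell}.
\]
\end{theorem}

The finitely many smaller $n$ are covered by the trivial bound $N\norm{\Delta h}$, so this recovers \citet[Theorem~1.13]{RR}. The proof there needs the mixing time and the excursion estimates of \citet{BBS}, and does not produce a value of $C$. More recently, \citet{W} showed that the order $n^{3/2}$ is sharp and extended it to metastable wells at low temperature, using concentration and FKG inequalities that rest on metastable mixing. We do not recover those extensions. On the other hand, the only estimate that we quote is the Dvoretzky--Kiefer--Wolfowitz inequality for i.i.d.\ samples.

After a discussion of related arguments, Section~\ref{sec:gen} states and proves Theorem~\ref{thm:key}, and then proves Theorem~\ref{thm:key1}. Section~\ref{sec:ergm} is needed only for Theorem~\ref{thm:hightemp}.

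\subsection{Discussion}

Besides Stein's method, there is an older route to Theorem~\ref{thm:key}: take norms in the comparison theorem of \citet{D}, in the form due to \citet{F}. That theorem is proved by repeatedly improving a vector of ``estimates'' and passing to a limit \citep[Theorem~8.20]{G}, or by analysing Gibbs samplers over long times \citep{RvH}. Either way one arrives at a series of powers of the influence matrix, which is then summed. The proof below has no iteration, limit or series. It also gives Theorem~\ref{thm:key1}, whose hypothesis controls a maximum of sums of influences, whereas the classical comparison theorem works with sums of maxima.

The underlying device is not ours. Improving a coupling by resampling a site is due to \citet{D}, and applying such a ``surgery'' to an optimal coupling goes back, as far as we know, to the uniqueness criterion of \citet{DS}. A related contraction argument, for $p=2$, is given by \citet{M}. The point of Section~\ref{sec:gen} is that a single use of this device can replace the entire proof of the Reinert--Ross bounds.

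For ERGMs, the reduction to $\IE\abs{q^X_r(X)-\astar}$ is also used by \citet{W}, and the use of monotonicity to compare the model with the scalar map $\phi$ comes from \citet{BBS}. The ingredient that we believe to be new is Lemma~\ref{lem:mono}. It couples $X$ optimally with independent uniform labels, for a cost with a large exponent, and so turns \eqref{eq:theta} directly into a moment bound.

\section{The general bound}\label{sec:gen}

The influence matrix of $X$ has entries $\hat R_{rs}:=\norm{\Delta_sq^X_r}$. We write $\norm{\cdot}_p$ for the $p$-norm on $\IR^N$ and for the operator norm it induces, and $p'$ for the exponent conjugate to $p$.

\begin{theorem}\label{thm:key}
Let $X,Y\in\{0,1\}^N$ be random vectors and $h:\{0,1\}^N\to\IR$. Define vectors $c$ and $v(y)$ by $c_s:=\norm{\Delta_sh}$ and $v_s(y):=\abs{q^X_s(y)-q^Y_s(y)}$. Suppose that $\hat R\le R$ entrywise, where $\norm R_p\le1-\eps$ for some $1\le p\le\infty$ and $\eps>0$. Then
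\[
\abs{\IE h(X)-\IE h(Y)}\le\eps^{-1}\norm c_{p'}\,\norm{\IE v(Y)}_p\le\eps^{-1}\norm c_{p'}\,\IE\norm{v(Y)}_p.
\]
\end{theorem}

The right-most expression is the bound of \citet{RR}. Everything follows from the next observation. The minimum in it is attained because the couplings of $X$ and $Y$ form a compact polytope.

\begin{lemma}\label{lem:opt}
If $X$ and $Y$ are coupled so as to minimise $\IE\dham(X,Y)$, then
\[
d_r:=\IP(X_r\ne Y_r)\le\IE\abs{q^X_r(X)-q^Y_r(Y)}\qquad\text{for every }r\in[N].
\]
\end{lemma}

\begin{proof}
Take $V$ uniform on $[0,1]$ and independent of $(X,Y)$. Replace $X_r$ by $\II[V\le q^X_r(X)]$ and $Y_r$ by $\II[V\le q^Y_r(Y)]$. Each vector has had one coordinate redrawn from its conditional law, so the result is again a coupling. In the sum $\IE\dham(X,Y)=\sum_sd_s$ only the $r$th term has changed, and its new value is $\IE\abs{q^X_r(X)-q^Y_r(Y)}$. By minimality, it has not decreased.
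\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By the lemma, the triangle inequality, and \eqref{eq:tel} applied to $q^X_r$,
\begin{equation}\label{eq:d}
0\le d_r\le\IE\abs{q^X_r(X)-q^X_r(Y)}+\IE v_r(Y)\le(Rd)_r+\IE v_r(Y).
\end{equation}
Taking $p$-norms gives $\eps\norm d_p\le\norm{\IE v(Y)}_p\le\IE\norm{v(Y)}_p$. Finally, \eqref{eq:tel} and H\"older's inequality give $\abs{\IE h(X)-\IE h(Y)}\le\sum_sc_sd_s\le\norm c_{p'}\norm d_p$.
\end{proof}

For contracting chains, we sum over $r$ before estimating the influences.

\begin{proof}[Proof of Theorem~\ref{thm:key1}]
After one step from $x$, coordinate $r$ has mean $(1-\frac1N)x_r+\frac1Nq^X_r(x)$. Under any coupling, the expected Hamming distance is at least the $\ell^1$ distance between the mean vectors. As $\Delta_sq^X_s=0$, the hypothesis therefore implies
\[
1-\frac1N+\frac1N\sum_r\abs{\Delta_sq^X_r(x)}\le1-\rho.
\]
Changing one coordinate at a time, we get $\sum_r\abs{q^X_r(x)-q^X_r(y)}\le(1-N\rho)\dham(x,y)$ for all $x,y$. Summing the first upper bound in \eqref{eq:d} over $r$ now yields $N\rho\norm d_1\le\sum_r\IE v_r(Y)$, and so by \eqref{eq:tel},
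\[
\abs{\IE h(X)-\IE h(Y)}\le\frac{\norm{\Delta h}}{N\rho}\sum_r\IE v_r(Y).
\]
To finish, note that $v_r(Y)=\abs{\sigma(\Delta_rL(Y))-\sigma(\IE\Delta_rL(Y))}$ and that $\sigma$ is $\frac14$-Lipschitz.
\end{proof}

\section{Proof of the ERGM bound}\label{sec:ergm}

In the high temperature regime the influences on an edge have a bounded sum, but that sum may exceed one. We therefore change the cost in Lemma~\ref{lem:opt}, in such a way that the sum gets divided by an exponent of our choosing.

Write $q_r:=q^X_r$ and $\norm W_{L^m}:=(\IE\abs W^m)^{1/m}$. Let $U=(U_1,\dots,U_N)$ have independent coordinates, uniform on $[0,1]$, and for $b\in[0,1]$ define $Z^b\in\{0,1\}^N$ by $Z^b_s:=\II[U_s\le b]$. The first lemma makes no use of graph structure.

\begin{lemma}\label{lem:mono}
Suppose that every $q_r$ is nondecreasing in each coordinate, and that $\sum_s\hat R_{rs}\le J$ for all $r$, where $J>0$. Let $a\in[0,1]$ and $\theta\ge0$, let $\phi$ be a continuous function on $[0,1]$ with $\abs{\phi(b)-a}\le\theta\abs{b-a}$ for all $b$, and put
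\[
\eta_r:=\sup_{b\in[0,1]}\abs{q_r(Z^b)-\phi(b)}.
\]
If $m\ge2$ and $\theta+J/m<1$, then
\[
\delta:=\max_r\norm{q_r(X)-a}_{L^m}\le\frac{\max_r\norm{\eta_r}_{L^m}}{1-\theta-J/m}.
\]
\end{lemma}

\begin{proof}
Let
\[
\xi_s:=X_s(U_s-a)_++(1-X_s)(a-U_s)_+,
\]
which equals $\abs{U_s-a}$ if $X_s\ne Z^a_s$ and is zero otherwise. Couple $X$ and $U$ so as to minimise $\sum_s\IE\xi_s^{m-1}$. A minimiser exists, since the couplings form a weakly compact set and the cost is continuous.

Replacing $(X_s,U_s)$ by $(\II[V\le q_s(X)],V)$, with $V$ an independent uniform variable, gives another coupling and alters only $\xi_s$. The new value of $\xi_s$ is $\abs{V-a}$ if $V$ lies between $a$ and $q_s(X)$, and zero otherwise. By minimality, and integrating over $V$,
\begin{equation}\label{eq:xi}
\IE\xi_s^{m-1}\le\frac{\IE\abs{q_s(X)-a}^m}{m}\le\frac{\delta^m}{m}.
\end{equation}
Now fix $r$, and define $M\ge0$ by $M^m:=\frac mJ\sum_s\hat R_{rs}\xi_s^{m-1}$. Then $\norm M_{L^m}\le\delta$ by \eqref{eq:xi}.

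We next argue pointwise, on the almost sure event that all $U_s>0$. Take any $t>M$, and let $b_-:=\max\{a-t,0\}$ and $b_+:=\min\{a+t,1\}$. Define $\tilde X_s:=X_s$ if $\xi_s<t$, and $\tilde X_s:=Z^a_s$ otherwise. When $\xi_s<t$, the value $X_s=1$ forces $U_s\le b_+$, and the value $X_s=0$ forces $U_s>b_-$. Hence $Z^{b_-}\le\tilde X\le Z^{b_+}$ coordinatewise. By monotonicity, $\phi(b_-)-\eta_r\le q_r(\tilde X)\le\phi(b_+)+\eta_r$, and so
\[
\abs{q_r(\tilde X)-a}\le\theta t+\eta_r.
\]
Moreover, by \eqref{eq:tel},
\[
\abs{q_r(X)-q_r(\tilde X)}\le\sum_s\hat R_{rs}\II[\xi_s\ge t]\le\sum_s\hat R_{rs}\frac{\xi_s^{m-1}}{t^{m-1}}=\frac Jm\,\frac{M^m}{t^{m-1}}\le\frac Jm\,M.
\]
Adding these bounds and letting $t\downarrow M$ gives $\abs{q_r(X)-a}\le(\theta+J/m)M+\eta_r$. Taking $L^m$ norms and maximising over $r$, we conclude that $\delta\le(\theta+J/m)\delta+\max_r\norm{\eta_r}_{L^m}$.
\end{proof}

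To apply this to the ERGM, we write out $q_r$. Fix a pair of vertices $r=\{i,j\}$. For $\ell\ge2$, let $I_\ell$ be the set of injections $\pi:V(H_\ell)\to[n]$ that carry some edge of $H_\ell$ onto $r$, and let $E_\pi$ be the set of images of the other $e_\ell-1$ edges. Put
\[
T_\ell(x):=\frac1{\abs{I_\ell}}\sum_{\pi\in I_\ell}\prod_{s\in E_\pi}x_s.
\]
Then $\Delta_rt(H_\ell,x)=\abs{I_\ell}\,T_\ell(x)$ and $\abs{I_\ell}=2e_\ell(n-2)\cdots(n-v_\ell+1)$, so that
\begin{equation}\label{eq:q}
q_r(x)=\sigma\Bigl(2\beta_1+2\sum_{\ell=2}^k\beta_\ell e_\ell\lambda_\ell T_\ell(x)\Bigr),\qquad
\lambda_\ell:=\Bigl(1-\frac{v_\ell-2}{n}\Bigr)\Bigl(1-\frac{v_\ell-2}{n-1}\Bigr).
\end{equation}
For $n\ge v_\ell$ we have
\begin{equation}\label{eq:lambda}
0\le1-\lambda_\ell\le\min\{1,2v_\ell/n\}\le\sqrt{2v_\ell/n}.
\end{equation}

The error $\eta_r$ involves only independent variables. We bound it by the block averaging of \citet{H}, together with the Dvoretzky--Kiefer--Wolfowitz inequality in the form of \citet{Ma}: if $F_B$ is the empirical distribution function of $B$ i.i.d.\ variables with distribution function $F$, then $\IP(\norm{F_B-F}>t)\le2e^{-2Bt^2}$ for all $t>0$. Integrating this tail bound shows that, for even $m\ge2$,
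\begin{equation}\label{eq:dkw}
\IE\norm{F_B-F}^m\le\frac{2\,(m/2)!}{(2B)^{m/2}}\le\Bigl(\frac m{2B}\Bigr)^{m/2}.
\end{equation}

\begin{lemma}\label{lem:emp}
Let $D_\ell:=\sup_{b\in[0,1]}\abs{T_\ell(Z^b)-b^{e_\ell-1}}$. If $n\ge v_\ell$ and $m\ge2$ is even, then $\norm{D_\ell}_{L^m}\le\sqrt{mv_\ell/n}$.
\end{lemma}

\begin{proof}
The variable $W_\pi:=\max_{s\in E_\pi}U_s$ has distribution function $F(b)=b^{e_\ell-1}$ on $[0,1]$, and $T_\ell(Z^b)$ is the average of $\II[W_\pi\le b]$ over $\pi\in I_\ell$. Let
\[
B:=\Bigl\lfloor\frac{n-2}{v_\ell-2}\Bigr\rfloor\ge\frac{n-2}{2(v_\ell-2)}\ge\frac n{2v_\ell}.
\]
Independently of $U$, choose a uniform oriented edge of $H_\ell$ and an independent uniform ordering of $[n]\setminus\{i,j\}$. Cut $B$ consecutive blocks of length $v_\ell-2$ from the ordering. For $u\in[B]$, let $\pi_u$ send the chosen edge to $(i,j)$, and the other vertices of $H_\ell$, in a fixed order, to the $u$th block.

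Each $\pi_u$ is uniform on $I_\ell$, so the empirical distribution function $F_B$ of $W_{\pi_1},\dots,W_{\pi_B}$ satisfies $\IE[F_B(b)\mid U]=T_\ell(Z^b)$. By Jensen's inequality, $\IE D_\ell^m\le\IE\norm{F_B-F}^m$. The images of different $\pi_u$ share only the vertices $i$ and $j$, so the sets $E_{\pi_u}$ are disjoint. Given $\pi_1,\dots,\pi_B$, the variables $W_{\pi_u}$ are thus i.i.d.\ with distribution function $F$, and \eqref{eq:dkw} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hightemp}]
By \eqref{eq:q} and the positivity of $\beta_2,\dots,\beta_k$, each $q_r$ is nondecreasing. Since $T_\ell$ is an average of products of $e_\ell-1$ coordinates, $\sum_s\norm{\Delta_sT_\ell}\le e_\ell-1$. The Lipschitz bound on $\sigma$ then gives
\[
\sum_s\hat R_{rs}\le\frac12\sum_{\ell=2}^k\beta_\ell e_\ell(e_\ell-1)=\frac12\Phi'(1)=:J,
\qquad
\eta_r\le\frac12\sum_{\ell=2}^k\beta_\ell e_\ell\,(D_\ell+1-\lambda_\ell).
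\]
With $\theta$ as in \eqref{eq:theta}, let $m$ be the least even integer with $m\ge\Phi'(1)/(1-\theta)$. Then $J/m\le(1-\theta)/2$ and $2\le m\le(2+\Phi'(1))/(1-\theta)$. Lemma~\ref{lem:mono} with $a=\astar$, together with Lemma~\ref{lem:emp} and \eqref{eq:lambda}, shows that for every $r$,
\[
\IE\abs{q_r(X)-\astar}\le\frac2{1-\theta}\sum_{\ell=2}^k\beta_\ell e_\ell\sqrt{\frac{mv_\ell}n}\le\frac{2C}{\sqrt n}.
\]
Since $q^Z_r\equiv\astar$, Lemma~\ref{lem:opt} provides a coupling with $\IP(X_r\ne Z_r)\le2C/\sqrt n$ for all $r$. The theorem follows from \eqref{eq:tel} and $N\le n^2/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bhamidi, Bresler and Sly(2011)]{BBS}
S.~Bhamidi, G.~Bresler and A.~Sly (2011). Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} \textbf{21}, 2146--2170.

\bibitem[Bresler and Nagaraj(2019)]{BN}
G.~Bresler and D.~Nagaraj (2019). Stein's method for stationary distributions of Markov chains and application to Ising models. \emph{Ann. Appl. Probab.} \textbf{29}. arXiv:1712.05743.

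\bibitem[Dobrushin(1970)]{D}
R.~L. Dobrushin (1970). Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} \textbf{15}, 458--486.

\bibitem[Dobrushin and Shlosman(1985)]{DS}
R.~L. Dobrushin and S.~B. Shlosman (1985). Constructive criterion for the uniqueness of Gibbs field. In \emph{Statistical Physics and Dynamical Systems}, 347--370. Birkh\"auser.

\bibitem[F\"ollmer(1982)]{F}
H.~F\"ollmer (1982). A covariance estimate for Gibbs measures. \emph{J. Funct. Anal.} \textbf{46}, 387--395.

\bibitem[Georgii(2011)]{G}
H.-O. Georgii (2011). \emph{Gibbs Measures and Phase Transitions}, second edition. De Gruyter.

\bibitem[Hoeffding(1963)]{H}
W.~Hoeffding (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem[Marton(2015)]{M}
K.~Marton (2015). Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance. arXiv:1507.02803.

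\bibitem[Massart(1990)]{Ma}
P.~Massart (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} \textbf{18}, 1269--1283.

\bibitem[Rebeschini and van Handel(2014)]{RvH}
P.~Rebeschini and R.~van Handel (2014). Comparison theorems for Gibbs measures. \emph{J. Stat. Phys.} \textbf{157}, 234--281.

\bibitem[Reinert and Ross(2019)]{RR}
G.~Reinert and N.~Ross (2019). Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. \emph{Ann. Appl. Probab.} \textbf{29}. arXiv:1712.05736.

\bibitem[Winstein(2026)]{W}
V.~Winstein (2026). Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models. arXiv:2601.14170.

\end{thebibliography}

\end{document}
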